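\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cbdu}{\hfill$\Box$\medskip}
\newcommand{\pf}[1]{\noindent{\bf #1.} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf ON LARGE SOLUTIONS OF THE CAHN--HILLIARD\\[4pt]
EQUATION AT THE CRITICAL TEMPERATURE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\small
{\bf Abstract.}
We find the large time asymptotics in $L^1(\R^n)$ of solutions to
$u_t+\Delta^2u=\Delta(|u|^{p-1}u)$ with integrable initial data of finite
energy, of any size and sign. For $p>1+2/n$, solutions approach a multiple of
the biharmonic heat kernel; if $n\ge4$, this is shown under an additional
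condition which holds for all $p\ge 8/5$. For $p=1+2/n$ and $n\le2$, there is
exactly one source solution of each mass. It is self-similar and attracts all
solutions with that mass. For $1<p<1+2/n$, in every dimension, solutions with
mildly localized data approach the Barenblatt solution of the porous medium
equation. These results settle the cubic Cahn--Hilliard equation at the
critical temperature in all dimensions.

\footnotetext[0]{{\it 2020 Mathematics Subject Classification}: 35B40, 35K30,
35C06.}
\footnotetext[0]{{\it Key words and phrases}: Cahn--Hilliard equation, large
data, self-similar solutions, porous medium equation, zero mass solutions.}
}

\section{Introduction}

This paper is devoted to the behavior as $t\to\infty$ of solutions $u=u(x,t)$,
$x\in\R^n$, of the problem
\begin{gather}
u_t+\Delta^2u=\Delta f(u),\qquad f(u)=|u|^{p-1}u, \label{eq}\\
u(x,0)=u_0(x), \label{ini}
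\end{gather}
where $p>1$. The datum $u_0$ is integrable, and its mass is denoted by
$M=\int_{\R^n}u_0\,dx$.

The basic example is $p=3$. In the Cahn--Hilliard model
$u_t=\Delta(-\Delta u+u^3+au)$ of a binary mixture, the coefficient $a$ changes
sign at the critical temperature. At that temperature the linear second order
diffusion disappears, and a fourth order term competes with a degenerate
nonlinear one. Scaling with fixed mass shows that the two terms are of equal
strength when $p=1+2/n$.

For the second order convection-diffusion equation, the corresponding
competition was resolved for data of any size by Escobedo and Zuazua \cite{EZ}
and by Escobedo, V\'azquez and Zuazua \cite{EVZ}. Their arguments start from
the contraction in $L^1(\R^n)$. Equation \eqref{eq} has no maximum principle
and does not contract $L^1$. Even the boundedness of $\|u(t)\|_1$ has to be
proved.

Small solutions of fourth order equations of this kind can be treated
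perturbatively. Eckmann and Wayne \cite{EW} used invariant manifolds to find
their asymptotics, also in a critical case, and decay estimates for data small
in $L^1$ were obtained by Liu, Wang and Zhao \cite{LWZ}. Similarity solutions
and critical exponents of \eqref{eq}, and of the equation with the opposite
sign of the nonlinearity, were studied by analytic, formal and numerical
methods in \cite{EGW,EG,AG}. Otto, Scholtes and Westdickenberg \cite{OSW}
obtained non-perturbative estimates in the $L^1$ setting for relaxation to a
kink on the line; there the second order diffusion does not degenerate at
infinity. To our knowledge, the asymptotic profile of large solutions of
\eqref{eq}--\eqref{ini} has not been determined, even for $n=1$ and $p=3$.

Scaling suggests three types of behavior.
\begin{itemize}
\item {\it Case I:} $p>1+2/n$. The solution approaches $MK(t)$, where $K$ is
the fundamental solution of $u_t+\Delta^2u=0$.
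\item {\it Case II:} $p=1+2/n$. The solution approaches a self-similar
solution $U_M$ of \eqref{eq} with the datum $M\delta_0$.
\item {\it Case III:} $1<p<1+2/n$. The solution approaches the Barenblatt
solution $B_M$ of $u_t=\Delta f(u)$.
\end{itemize}

Our aim is to justify this picture without smallness or sign assumptions. We
do so for all $p>1$ if $n\le2$, for all $p\ne5/3$ if $n=3$, and for all $p$
outside a subinterval of $[1+2/n,\,8/5)$ if $n\ge4$. For $n=3$ and $p=5/3$ we
allow large data but need a small mass.

The proofs rest on two estimates. The first says that the energy of $u$ decays
as fast as the energy of the linear evolution, up to an explicit limiting rate.
The second says that, in Case III, the solution follows the porous medium flow
on dyadic time intervals with errors which are summable in $L^1$.

The results are stated in Section 2. Sections 3, 4 and 5 treat Cases I, II and
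III, respectively, and Section 6 lists what remains open.

\medskip
{\bf Notation.}
We write $\|\cdot\|_r$ for the norm of $L^r=L^r(\R^n)$, $(\cdot,\cdot)$ for the
scalar product of $L^2$, and $\widehat w$ for the unitary Fourier transform.
Throughout,
$$
q=p+1,\qquad \X=H^1\cap L^q,\qquad
E(u)=\frac12\|\nabla u\|_2^2+\frac1q\|u\|_q^q .
$$
The Hilbert space $\HH$ consists of those $w\in H^{-1}$ for which
$\|w\|_\HH=\||\xi|^{-1}\widehat w\|_2$ is finite. For $\mu\in H^1$ and
$w\in\HH\cap L^2$,
\begin{equation}\label{dual}
\|\Delta\mu\|_\HH=\|\nabla\mu\|_2,\qquad (\Delta\mu,w)_\HH=-(\mu,w).
\end{equation}
The kernel $K(x,t)=t^{-n/4}K(xt^{-1/4},1)$ is a Schwartz function of $x$, so
$$
\|\nabla^jK(t)\|_r=Ct^{-j/4-(n/4)(1-1/r)}.
$$
Positive constants independent of time are denoted by $C$ and $c$.

\section{Main results and comments}

Let $u_0\in\X$. By a {\it solution} we mean a distributional solution of
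\eqref{eq}--\eqref{ini} such that $u\in L^\infty_{loc}([0,\infty);\X)$ and
$u_t\in L^2_{loc}([0,\infty);\HH)$. It exists and is unique; see
Proposition~\ref{p:ex}. We always put
$$
V(t)=K(t)*u_0 .
$$

We begin with the estimate on which Cases I and II depend.

\begin{theorem}\label{t:en}
Let $n\ge1$, $p>1$ and $0<\theta<2/(3p+1)$. There is $C=C(p,\theta)$ such that,
for every $u_0\in\X$ and $t>0$,
\begin{equation}\label{en}
E(u(t))\le Ct^{-1-\theta}\int_0^ts^\theta E(V(s))\,ds .
\end{equation}
Consequently, for every $\sigma<1+2/(3p+1)$,
\begin{equation}\label{en2}
\limsup_{t\to\infty}t^\sigma E(u(t))\le
C(p,\sigma)\limsup_{t\to\infty}t^\sigma E(V(t)).
\end{equation}
\end{theorem}

Results which transfer decay from the linear to the nonlinear flow are familiar
for the Navier--Stokes system from the work of Schonbek \cite{S} and Wiegner
\cite{W}. For \eqref{eq}, the general theory of convex gradient flows gives the
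rate $1/t$ when $u_0\in\HH$. Theorem \ref{t:en} passes this barrier by an amount
which does not depend on the size of the solution.

The range of exponents that we can reach in this way is
\begin{equation}\label{H}
\frac1{p-1}<\frac{n+2}4+\frac2{3p+1}.
\end{equation}

\noindent{\bf Remark 2.1.}
Condition \eqref{H} holds whenever $p\ge1+4/(n+2)$, hence for all $p\ge1+2/n$
if $n\le2$. It also holds for all $p\ge5/3$ if $n=3$, because
$3/2<5/4+5/16$, and for all $p\ge8/5$ if $n\ge4$, because $5/3<3/2+1/3$.
\cbdu

In the next two theorems, $r\in[1,\infty]$ is any exponent with $1/r>1/2-1/n$.

\begin{theorem}\label{t:lin}
Let $p>1+2/n$ satisfy \eqref{H}. For every $u_0\in L^1\cap\X$,
$$
t^{(n/4)(1-1/r)}\|u(t)-MK(t)\|_r\to0\quad\mbox{as}\quad t\to\infty .
$$
\end{theorem}

Now let $p=1+2/n$. We call $U$ a {\it source solution of mass $M$} if
$U(\tau+\cdot)$ is a solution for every $\tau>0$, if $U(t)\to M\delta_0$ in
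distributions as $t\to0$, and if
$$
\sup_{t>0}\|U(t)\|_1<\infty,\qquad
e(U)\equiv\sup_{t>0}t^{(n+2)/4}E(U(t))<\infty .
$$

\begin{theorem}\label{t:crit}
Let $p=1+2/n$ and $n\in\{1,2\}$. For every $M\in\R$ there is exactly one source
solution $U_M$ of mass $M$. It is radial, and
$U_M(x,t)=t^{-n/4}U_M(xt^{-1/4},1)$. For every $u_0\in L^1\cap\X$ of mass $M$,
$$
t^{(n/4)(1-1/r)}\|u(t)-U_M(t)\|_r\to0\quad\mbox{as}\quad t\to\infty .
$$
For $n=3$ there are absolute constants $M_0,\varepsilon_0>0$ such that the same
is true whenever $|M|\le M_0$, with uniqueness in the class
$e(U)\le\varepsilon_0$. No norm of $u_0$ is required to be small.
\end{theorem}

For $p<1+2/n$, put $\alpha=1/(n(p-1)+2)$, so that $\alpha>1/4$. The Barenblatt
solution is
$$
B_M(x,t)={\rm sgn}(M)\,t^{-n\alpha}
\Big(c_M-\frac{(p-1)\alpha}{2p}\,\frac{|x|^2}{t^{2\alpha}}\Big)_+^{1/(p-1)},
$$
where $c_M$ is fixed by the mass, and $B_0=0$.

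\begin{theorem}\label{t:pme}
Let $n\ge1$ and $1<p<1+2/n$. Assume that $u_0\in\X$ and $|x|^ku_0\in L^2$ for
some $k>n/2$. Then, for $1\le r<p+1$,
$$
t^{n\alpha(1-1/r)}\|u(t)-B_M(t)\|_r\to0\quad\mbox{as}\quad t\to\infty .
$$
\end{theorem}

If $M=0$, all three profiles vanish. Our last theorem gives a rate in this
situation.

\begin{theorem}\label{t:zero}
Let $0<\beta\le1$, $p\ge2$ and $p\ge1+2/(n+\beta)$. Assume that
$u_0\in L^1\cap\X$ and $\|V(t)\|_1\le Ct^{-\beta/4}$ for $t>0$. Then
$\|u(t)\|_1\le C(1+t)^{-\beta/4}$. If moreover $p>1+2/(n+\beta)$, then
$t^{\beta/4}\|u(t)-V(t)\|_1\to0$ as $t\to\infty$.
\end{theorem}

\noindent{\bf Remark 2.2.}
A hypothesis of this form, and the resulting replacement of $n$ by $n+\beta$ in
the critical exponent, are due to Karch and Schonbek \cite{KS}. They considered
convection-diffusion equations and assumed smallness at and below the exponent
which is critical for nonzero mass. \cbdu

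\section{Asymptotics of solutions for $p>1+2/n$}

We first collect the basic properties of solutions. They are valid for all $n$
and $p$. We write $\mu=-\Delta u+f(u)$, so that $u_t=\Delta\mu$.

\begin{proposition}\label{p:ex}
For every $u_0\in\X$ there is a unique solution. It belongs to
$C([0,\infty);L^2)$ and has the following properties.

{\rm(i)} For each $T$, $\mu\in L^2(0,T;H^1)$, and $\Delta u$, $f(u)$,
$\nabla|u|^{q/2}$ belong to $L^2(0,T;L^2)$.

{\rm(ii)} $E(u(t))+\int_0^t\|\nabla\mu\|_2^2\,ds=E(u_0)$, and
$\|\nabla\mu(t)\|_2$ is nonincreasing outside a null set of times.

{\rm(iii)} If $\tilde u$ is another solution and $w=u-\tilde u$ satisfies
$w(0)\in\HH$, then
\begin{equation}\label{contr}
\frac12\frac d{dt}\|w\|_\HH^2+\|\nabla w\|_2^2+(f(u)-f(\tilde u),w)=0 .
\end{equation}

{\rm(iv)} The solution satisfies
\begin{equation}\label{duh}
u(t)=V(t)+\int_0^t\Delta K(t-s)*f(u(s))\,ds .
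\end{equation}
If $u_0\in L^1$, then the mass is conserved and
$$
m(t)\equiv1+\sup_{0\le s\le t}\|u(s)\|_1<\infty\quad\mbox{for each } t .
$$
\end{proposition}

\pf{Proof}
Consider any solution. Its continuity in $L^2$ follows from the inequality
$\|w\|_2^2\le\|w\|_\HH\|\nabla w\|_2$. Since $f(u)\in L^{q/p}$ and $1<q/p<2$,
the Hausdorff--Young inequality bounds $\widehat\mu$ in $L^2(\{|\xi|\le1\})$.
Together with $\Delta\mu=u_t\in L^2(0,T;\HH)$, this gives
$\mu\in L^2(0,T;H^1)$. Testing $-\Delta u+f(u)=\mu$ with truncations of $f(u)$,
we obtain
$$
\int f'(u)|\nabla u|^2+\|f(u)\|_2^2\le\|\mu\|_2^2 .
$$
This proves (i). Identity \eqref{contr} now follows from \eqref{dual}, and it
implies uniqueness. Applied to $\tilde u=u(h+\cdot)$, it also gives the
monotonicity of $\|u_t\|_\HH=\|\nabla\mu\|_2$.

The functional $w\mapsto E(u_0+w)$, set equal to $+\infty$ if $w\notin\X$, is
convex and lower semicontinuous on $\HH$. By \cite[Ch.~III]{B}, its gradient
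flow starting from $0$ exists globally and satisfies the energy identity.
Variations in the directions $\Delta\varphi$, $\varphi\in C_c^\infty$, show that
$u=u_0+w$ solves \eqref{eq}. This gives existence and (ii).

Formula \eqref{duh} follows from (i) by the Fourier transform. Let $u_0\in L^1$
and recall that $\|\Delta K(t)\|_1=Ct^{-1/2}$. If $u\in L^\infty(0,T;L^r)$ with
$p<r\le2$, then \eqref{duh} gives $u\in L^\infty(0,T;L^{r/p})$. Starting from
$r=2$, we reach an exponent $r\le p$ in finitely many steps. Interpolation with
$L^q$ then gives $f(u)\in L^\infty(0,T;L^1)$, and the remaining claims follow
from \eqref{duh}. \cbdu

The next proof expresses the norm in $\HH$ through the time primitive of the
chemical potential, a device which goes back to Oleinik's uniqueness proof for
the porous medium equation (cf.~\cite[Ch.~5]{V}). We combine it with Hardy's
inequality
\begin{equation}\label{hardy}
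\int_0^Tt^\theta\Big(\frac1t\int_0^tg\,ds\Big)^rdt\le
\Big(\frac r{r-1-\theta}\Big)^r\int_0^Tt^\theta g^r\,dt,
\end{equation}
valid for $g\ge0$, $r>1$ and $\theta<r-1$.

\medskip
\pf{Proof of Theorem \ref{t:en}}
Put $w=u-V$ and $\nu=-\Delta w+f(u)$. Then $\nu\in L^2(0,T;H^1)$,
$w_t=\Delta\nu$ and $w(0)=0$. Define
$$
W=\|w\|_\HH^2,\qquad a=\|\nabla w\|_2,\qquad b=\|u\|_q,\qquad d=\|V\|_q .
$$
By \eqref{dual} we have $W'/2=-(\nu,w)$, and hence
\begin{equation}\label{W1}
\tfrac12W'+a^2+b^q=(f(u),V)\le b^pd .
\end{equation}
On the other hand, $w(t)=\int_0^t\Delta\nu(s)\,ds$, so that
\begin{equation}\label{W2}
W(t)=-\int_0^t(\nu(s),w(t))\,ds\le
a(t)\int_0^ta\,ds+\big(b(t)+d(t)\big)\int_0^tb^p\,ds .
\end{equation}

Let $A$, $B$, $D$ be the integrals over $(0,T)$ of $t^\theta a^2$,
$t^\theta b^q$, $t^\theta d^q$, respectively. They are finite. We apply to
\eqref{W2} H\"older's inequality, and then \eqref{hardy} with $r=2$ and with
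$r=q/p$. This is allowed because $\theta<1/p$, and it gives
$$
\int_0^Tt^{\theta-1}W\,dt\le\frac2{1-\theta}A+
\frac q{1-p\theta}\big(B+B^{p/q}D^{1/q}\big).
$$
Multiplying \eqref{W1} by $t^\theta$ and integrating, we therefore obtain
\begin{align*}
A+B&\le\frac\theta2\int_0^Tt^{\theta-1}W\,dt+B^{p/q}D^{1/q}\\
&\le\frac\theta{1-\theta}A+\frac{q\theta}{2(1-p\theta)}B+CB^{p/q}D^{1/q}.
\end{align*}
The coefficient of $B$ on the right is less than $1$ exactly when
$\theta<2/(3p+1)$. In that case $\theta<1/2$, so the coefficient of $A$ is less
than $1$ as well. Young's inequality yields $A+B\le CD$.

Finally, $E(u)\le a^2+b^q+2E(V)$ and $E(u)$ is nonincreasing. Thus
$$
\frac{T^{1+\theta}}{1+\theta}E(u(T))\le\int_0^Tt^\theta E(u)\,dt
\le C\int_0^Tt^\theta E(V)\,dt ,
$$
which is \eqref{en}. To get \eqref{en2}, choose $\theta>\sigma-1$. \cbdu

For the rest of this section, $u_0\in L^1\cap\X$ and
$$
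\sigma_0=\frac p{2(p-1)},\qquad \sigma_1=\frac{n+2}4,\qquad
\sigma_*=1+\frac2{3p+1}.
$$
We pass from the energy to the $L^1$-norm by H\"older's inequality in the form
\begin{equation}\label{hold}
\|f(u)\|_1=\|u\|_p^p\le\|u\|_1^{1/p}\big(\|u\|_q^q\big)^{(p-1)/p}.
\end{equation}

\begin{lemma}\label{l:L1}
Let $\gamma<1/2$, and suppose that
$$
\|V(t)\|_1\le C(1+t)^{-\gamma},\qquad E(u(t))\le C(1+t)^{-\sigma}
$$
with $\sigma\ge\sigma_0+\gamma$. Then $\|u(t)\|_1\le C(1+t)^{-\gamma}$. If
$\sigma>\sigma_0+\gamma$, then also $t^\gamma\|u(t)-V(t)\|_1\to0$.
\end{lemma}

\pf{Proof}
Let $g=\sup_{t\le T}(1+t)^\gamma\|u(t)\|_1$. By \eqref{duh} and \eqref{hold},
for $t\le T$,
$$
\|u(t)-V(t)\|_1\le Cg^{1/p}\int_0^t(t-s)^{-1/2}(1+s)^{-1/2-\gamma}\,ds
\le Cg^{1/p}(1+t)^{-\gamma}.
$$
Hence $g\le C+Cg^{1/p}$, and $g$ is bounded independently of $T$. If
$\sigma>\sigma_0+\gamma$, the displayed estimate holds with the same $g$ and
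with a slightly larger exponent in place of $\gamma$. \cbdu

In the opposite direction we use the Fourier splitting method of \cite{S}.

\begin{lemma}\label{l:split}
If $n\ge3$, then $E(u(t))\le Cm(t)^2t^{-\sigma_1}$ for all $t>0$.
\end{lemma}

\pf{Proof}
Here $L^1\cap L^2\subset\HH$. Put $Y=\|u\|_\HH^2$. Identity \eqref{contr} with
$\tilde u=0$ reads $Y'=-2\|\nabla u\|_2^2-2\|u\|_q^q$. Splitting the
frequencies at $|\xi|=\rho$ gives
$$
Y\le Cm^2\rho^{n-2}+\rho^{-4}\|\nabla u\|_2^2 .
$$
With $2\rho^4=n/t$ we obtain $(t^nY)'\le Cm(t)^2t^{n-\sigma_1}$, and so
$Y(t)\le Cm(t)^2t^{1-\sigma_1}$. Since $Y'\le-4E(u)$, we also have
$2tE(u(t))\le Y(t/2)$. \cbdu

\begin{proposition}\label{p:bd}
If $p\ge1+2/n$ satisfies \eqref{H}, then
\begin{equation}\label{bd}
\|u(t)\|_1\le C,\qquad E(u(t))\le C(1+t)^{-(n+2)/4}\qquad\mbox{for all }t\ge0 .
\end{equation}
\end{proposition}

\pf{Proof}
We have $\delta\equiv\sigma_1-\sigma_0\ge0$, and \eqref{H} says that
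$\sigma_*>\sigma_0-\delta$. Moreover,
$$
E(V(t))\le C(1+t)^{-\sigma_1}+C(1+t)^{-np/4}\le C(1+t)^{-\sigma_1}.
$$
If $\sigma_1<\sigma_*$, then \eqref{bd} follows from \eqref{en2} and from Lemma
\ref{l:L1} with $\gamma=0$.

Otherwise $n\ge3$ and $\delta>0$. Call $\gamma\le0$ admissible if
$E(u(t))\le C(1+t)^{-\sigma_0-\gamma}$. By \eqref{en2}, some
$\gamma\in(-\delta,0]$ is admissible. For an admissible $\gamma$, Lemma
\ref{l:L1} gives $m(t)\le C(1+t)^{-\gamma}$. By Lemma \ref{l:split}, the number
$\min\{0,2\gamma+\delta\}$ is then admissible too. The map
$\gamma\mapsto2\gamma+\delta$ doubles the distance from $-\delta$, so $0$ is
admissible. One more application of the two lemmas gives \eqref{bd}. \cbdu

\pf{Proof of Theorem \ref{t:lin}}
Now $\sigma_1>\sigma_0$, so \eqref{bd} and Lemma \ref{l:L1} give
$\|u(t)-V(t)\|_1\to0$. By the continuity of translations and dominated
convergence,
\begin{equation}\label{Vlim}
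\lambda^nV(\lambda\,\cdot,\lambda^4)=\int K(\cdot-y/\lambda,1)\,u_0(y)\,dy
\to MK(1)\quad\mbox{in }L^1\cap\X
\end{equation}
as $\lambda\to\infty$. This proves the theorem for $r=1$. The other exponents
follow from \eqref{bd} and the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|g\|_r\le C\|g\|_1^{1-\vartheta}\|\nabla g\|_2^\vartheta,\qquad
\vartheta=\frac{1-1/r}{1/2+1/n}<1 .
\end{equation}
\cbdu

\pf{Proof of Theorem \ref{t:zero}}
Writing $V(t)=K(t/2)*V(t/2)$, we find for $t\ge1$
$$
E(V(t))\le Ct^{-(n+2+2\beta)/4}+Ct^{-(np+\beta q)/4}\le Ct^{-(n+2+2\beta)/4}.
$$
The assumption $p\ge1+2/(n+\beta)$ is equivalent to
$\sigma_0+\beta/4\le(n+2+2\beta)/4$, and the same holds for the strict
inequalities. Moreover, $\sigma_0+1/4<\sigma_*$ is equivalent to $3p^2>11$,
which is true for $p\ge2$. Hence \eqref{en2} provides the hypothesis of Lemma
\ref{l:L1} with $\gamma=\beta/4$. It does so with some
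$\sigma>\sigma_0+\beta/4$ if $p>1+2/(n+\beta)$. \cbdu

\section{Balanced case: self-similar solutions}

In this section $p=1+2/n$ and $n\le3$. Thus $\sigma_0=\sigma_1<\sigma_*$, and
Proposition \ref{p:bd} applies. The Dirac mass does not belong to $\HH$.
However, the difference of two source solutions with the same mass has a
Fourier transform which vanishes to second order at the origin, and this allows
us to use \eqref{contr}.

\begin{lemma}\label{l:uniq}
If $n\le2$, there is at most one source solution of each mass. If $n=3$, there
is $\varepsilon_0>0$ such that, for $|M|\le\varepsilon_0$, at most one source
solution of mass $M$ satisfies $e(U)\le\varepsilon_0$.
\end{lemma}

\pf{Proof}
Let $U$ be a source solution and $L=\sup_t\|U(t)\|_1$. By \eqref{hold},
\begin{equation}\label{fU}
\|U(t)\|_p^p\le CL^{1/p}e(U)^{(p-1)/p}\,t^{-1/2}.
\end{equation}
Since $L<\infty$, the convergence $U(\tau)\to M\delta_0$ holds against all
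continuous functions vanishing at infinity. Writing \eqref{duh} from the time
$\tau$ and letting $\tau\to0$, we get
\begin{equation}\label{duhU}
U(t)=MK(t)+\int_0^t\Delta K(t-s)*f(U(s))\,ds .
\end{equation}

Let $w$ be the difference of two source solutions of mass $M$. Then \eqref{fU}
and \eqref{duhU} give $|\widehat w(\xi,t)|\le Ct^{1/2}|\xi|^2$. Therefore, for
every $\rho>0$,
\begin{equation}\label{Wsplit}
W(t)\equiv\|w(t)\|_\HH^2\le Ct\rho^{n+2}+\rho^{-4}\|\nabla w(t)\|_2^2 .
\end{equation}
By \eqref{contr}, $W'\le-2\|\nabla w\|_2^2$ on $(0,\infty)$.

If $n=1$, the choice $\rho=t^{-1/4}$ gives $W(t)\le Ct^{1/4}$. As $W$ is
nonincreasing, it vanishes identically.

If $n=2$, optimizing \eqref{Wsplit} gives
$W(t)\le Ct^{1/2}\|\nabla w(t)\|_2\le C$. It follows that
$\int_0^1\|\nabla w\|_2^2\,dt<\infty$. Hence $t_j\|\nabla w(t_j)\|_2^2\to0$
along some sequence $t_j\to0$. Then $W(t_j)\to0$, and again $W\equiv0$.

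Let $n=3$. From \eqref{fU} and \eqref{duhU} we obtain
$L\le C|M|+CL^{1/p}e(U)^{(p-1)/p}$, and so $L\le C\varepsilon_0$. Thus both
solutions satisfy $\|U(t)\|_p^p\le C\varepsilon_0t^{-1/2}$. Put
$\omega=\sup_tt^{1/(2p)}\|w(t)\|_p<\infty$. Since
$\|\Delta K(t)\|_p=Ct^{-1/2-1/(2p)}$, formula \eqref{duhU} gives
$$
\omega\le C\varepsilon_0^{(p-1)/p}\,\omega
\int_0^1(1-s)^{-1/2-1/(2p)}s^{-1/2}\,ds .
$$
Hence $\omega=0$ if $\varepsilon_0$ is small. \cbdu

Existence and convergence are now obtained together by the rescaling method of
Kamenomostskaya (cf.~\cite[Ch.~18]{V}). To control the tails we also apply it
to translates, as in the concentration-compactness method of P.-L. Lions
\cite{L}.

\medskip
\pf{Proof of Theorem \ref{t:crit}}
Take any $u_0\in L^1\cap\X$ of mass $M$. The functions
$u_\lambda(x,t)=\lambda^nu(\lambda x,\lambda^4t)$ solve \eqref{eq}, and
$E(u_\lambda(t))=\lambda^{n+2}E(u(\lambda^4t))$. By \eqref{bd} and
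\eqref{hold}, uniformly in $\lambda$,
\begin{equation}\label{ul}
\|u_\lambda(t)\|_1\le C,\qquad E(u_\lambda(t))\le Ct^{-\sigma_1},\qquad
\|f(u_\lambda(t))\|_1\le Ct^{-1/2}.
\end{equation}

{\it Step 1: local limits.}
Let $\lambda_j\to\infty$, and let either $x_j\equiv0$ or $|x_j|\to\infty$. Put
$u_j(x,t)=u_{\lambda_j}(x+x_j,t)$. For each $\tau>0$, the sequence $u_j$ is
bounded in $L^\infty(\tau,\infty;\X)$ by \eqref{ul} and \eqref{GN}. The
sequence $\partial_tu_j$ is bounded in $L^2(\tau,\infty;\HH)$ by the energy
identity. By the Aubin--Lions--Simon lemma, a subsequence converges to some $U$
in $L^2_{loc}(\R^n)$, locally uniformly in $t>0$, and almost everywhere. Since
$f(u_j)$ is bounded in $L^{q/p}$ for $t\ge\tau$, each $U(\tau+\cdot)$ is a
solution. The limit inherits the bounds \eqref{ul}.

For $\varphi\in C_c^\infty$, the equation and \eqref{ul} give
$$
|(u_j(t)-u_j(0),\varphi)|\le C_\varphi(t+t^{1/2}).
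$$
Therefore $U$ is a source solution. Its mass is $M$ if $x_j\equiv0$, and it is
$0$ if $|x_j|\to\infty$. Moreover, by \eqref{en2} and \eqref{Vlim},
$$
e(U)\le\limsup_{t\to\infty}t^{\sigma_1}E(u(t))\le C(n)\,E(MK(1)).
$$
For $n=3$ we choose $M_0\le\varepsilon_0$ so that the right-hand side is at
most $\varepsilon_0$ when $|M|\le M_0$.

By Lemma \ref{l:uniq}, $U=0$ if $|x_j|\to\infty$. For $x_j\equiv0$ we obtain the
unique source solution $U_M$. Uniqueness implies that $U_M$ is invariant under
the scaling and under orthogonal transformations.

{\it Step 2: convergence in $L^p$.}
Let $g_\lambda=u_\lambda(1)-U_M(1)$. This family is bounded in $L^1\cap\X$, and
Step 1 shows that
$$
\sup_{y\in\R^n}\int_{|x-y|<1}|g_\lambda|\,dx\to0
\quad\mbox{as}\quad\lambda\to\infty .
$$
Let $\eta_\ell$ be a standard mollifier supported in $\{|x|\le\ell\}$,
$\ell\le1$. For fixed $\ell$, the functions $\eta_\ell*g_\lambda$ tend to $0$
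uniformly and are bounded in $L^1$, so they tend to $0$ in $L^2$. Also
$\|g_\lambda-\eta_\ell*g_\lambda\|_2\le\ell\|\nabla g_\lambda\|_2\le C\ell$.
Hence $g_\lambda\to0$ in $L^2$. Interpolating with $L^1$ or $L^q$, we get
$g_\lambda\to0$ in $L^p$.

{\it Step 3: convergence in $L^1$.}
By Step 2 and self-similarity, $f(u_\lambda(s))\to f(U_M(s))$ in $L^1$ for
every $s>0$. Subtract \eqref{duhU} from the formula \eqref{duh} for $u_\lambda$
at $t=1$. Then \eqref{Vlim}, \eqref{ul} and dominated convergence give
$\|g_\lambda\|_1\to0$. This is the assertion for $r=1$, and \eqref{GN} gives
the other exponents. \cbdu

\section{Nonlinear asymptotics for $p<1+2/n$}

Let $S(t)$ be the semigroup generated on $L^1$ by the porous medium equation
$v_t=\Delta f(v)$. We need the following facts, which hold for data of any
sign; see \cite[Chs.~9 and 18]{V} and \cite{KV}.
\begin{itemize}
\item $S(t)$ is a contraction in $L^1$. It commutes with translations and with
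the scalings of the equation, and it does not increase any $L^r$-norm.
\item If $g\in L^1\cap L^q$, then $v=S(t)g$ is a distributional solution and
$\nabla f(v)\in L^2(0,\infty;L^2)$.
\item If $g\in L^1$ has mass $M\in\R$, then $\|S(t)g-B_M(t)\|_1\to0$ as
$t\to\infty$.
\end{itemize}

In the next proposition the error is proportional to $m(2T)$, which is not yet
known to be bounded. It is essential that the constant does not depend on this
quantity.

\begin{proposition}\label{p:shadow}
Under the assumptions of Theorem \ref{t:pme}, there are $C,\kappa>0$ such that
\begin{equation}\label{shadow}
\|u(t)-S(t-T)u(T)\|_1\le C\,m(2T)\,T^{-\kappa}
\end{equation}
whenever $T\ge1$ and $T\le t\le2T$.
\end{proposition}

\pf{Proof}
Note that $u_0\in L^1$. Put
$$
m=m(2T),\qquad R=(m^{p-1}T)^\alpha,\qquad \varepsilon=TR^{-4},
$$
and $v(x,t)=m^{-1}R^nu(Rx,Tt)$. Then
$$
v_t+\varepsilon\Delta^2v=\Delta f(v),\qquad
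\|v(t)\|_1\le1\quad\mbox{for }0\le t\le2 .
$$
Since $m\ge1$ and $\alpha>1/4$,
\begin{equation}\label{eps}
R\ge T^\alpha\ge1,\qquad \varepsilon\le R^{-(4-1/\alpha)}\le1 .
\end{equation}
All constants below are independent of $T$ and $m$. We write $z=|v|^{q/2}$ and
$\mu=-\varepsilon\Delta v+f(v)$.

{\it Step 1: localization.}
We use exponential weights in the manner of Gaffney and Davies. Let $\zeta>0$
be smooth and bounded, with $|\nabla\zeta|\le\zeta$ and
$|\Delta\zeta|\le(n+1)\zeta$. By Proposition \ref{p:ex}(i) we may test the
equation with $\zeta v$, which gives
\begin{equation}\label{wid}
\frac12\frac d{dt}\int\zeta v^2+\varepsilon\int\Delta v\,\Delta(\zeta v)
+\frac{4p}{q^2}\int\zeta|\nabla z|^2=\frac pq\int z^2\Delta\zeta .
\end{equation}
Expanding $\Delta(\zeta v)$ and using
$\int\zeta|\nabla v|^2=-\int\zeta v\Delta v+\frac12\int v^2\Delta\zeta$, we see
that $\int\Delta v\,\Delta(\zeta v)\ge-C\int\zeta v^2$.

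For $h>0$, the function $g=\zeta^{1/2}(z-h^{q/2})_+$ vanishes outside the set
$\{|v|>h\}$, whose measure is at most $1/h$. By the Faber--Krahn inequality,
\begin{equation}\label{FK}
\|g\|_2^2\le Ch^{-2/n}\|\nabla g\|_2^2 .
\end{equation}
We have $\|\nabla g\|_2^2\le2\int\zeta|\nabla z|^2+\|g\|_2^2$ and
$\zeta z^2\le2g^2+2h^{p-1}\zeta v^2$. Hence, for $h\ge h_0(n)$,
\begin{equation}\label{FK2}
\int\zeta z^2\le Ch^{-2/n}\int\zeta|\nabla z|^2+2h^{p-1}\int\zeta v^2 .
\end{equation}
Fixing a large $h$, we deduce from \eqref{wid} that
$\frac d{dt}\int\zeta v^2\le C\int\zeta v^2$ on $(0,2)$.

For $\rho\ge1$, take $\zeta=\big(1+\exp(2\rho-\sqrt{1+|x|^2})\big)^{-1}$. This
weight is at least $1/2$ for $|x|\ge2\rho$ and at most $e^{1-\rho}$ for
$|x|\le\rho$. The assumptions on $u_0$ give $\|v(0)\|_2^2\le CR^n$ and
$\int_{|x|>\rho}v(0)^2\le CR^{n-2k}\rho^{-2k}$. Consequently,
$$
\int_{|x|>2\rho}v(t)^2\le C\big(R^{n-2k}\rho^{-2k}+R^ne^{-\rho}\big),
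\qquad0\le t\le2 .
$$
We apply the Schwarz inequality on dyadic annuli and sum, using $k>n/2$. For
every $\Lambda\ge1$ we obtain
\begin{equation}\label{tail}
\int_{|x|>2\Lambda}|v(t)|\le C\big(R^{n/2-k}+R^{n/2}e^{-\Lambda/4}\big),
\qquad0\le t\le2 .
\end{equation}

{\it Step 2: bounds independent of $\varepsilon$.}
Let $N=\|v\|_2^2$. Splitting this integral at the level $|v|=2h$ and using
\eqref{FK} with $\zeta=1$, we get
$$
N\le2h+Ch^{1-p-2/n}\|\nabla z\|_2^2\qquad\mbox{for all }h>0 .
$$
The choice $h=N/4$ gives $N^{p+2/n}\le C\|\nabla z\|_2^2$. Thus \eqref{wid}
with $\zeta=1$ implies $N'\le-cN^{p+2/n}$, and it follows that
\begin{equation}\label{N}
\sup_{1/4\le t\le2}N(t)+
\int_{1/4}^2\big(\varepsilon\|\Delta v\|_2^2+\|\nabla z\|_2^2\big)\,dt\le C .
\end{equation}

The rescaled energy $\frac\varepsilon2\|\nabla v\|_2^2+\frac1q\|v\|_q^q$ is
nonincreasing. Its integral over $(1/4,1/2)$ is bounded, by \eqref{N},
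\eqref{FK2} and the inequality $\|\nabla v\|_2^2\le\|v\|_2\|\Delta v\|_2$. So
it is bounded for $t\ge1/2$. Proposition \ref{p:ex}(ii) then shows that
$\|\nabla\mu(t)\|_2\le C$ for almost every $t\ge3/4$.

Write $\delta_yv=v(\cdot+y)-v$. Since $(f(a)-f(b))(a-b)\ge2^{1-p}|a-b|^q$,
$$
2^{1-p}\|\delta_yv\|_q^q\le(\delta_y\mu,\delta_yv)
\le2|y|\,\|\nabla\mu\|_2\|v\|_2\le C|y| .
$$
By continuity in $L^2$ and Fatou's lemma, the resulting bound on
$\|\delta_yv\|_q$ holds for every $t\in[1,2]$. Together with \eqref{tail}, it
gives, for $|y|\le\ell\le1$ and $1\le t\le2$,
\begin{equation}\label{transl}
\|\delta_yv(t)\|_1\le
C\big(\Lambda^n\ell^{1/q}+R^{n/2-k}+R^{n/2}e^{-\Lambda/4}\big).
\end{equation}

{\it Step 3: comparison with the porous medium flow.}
Let $\bar v(t)=S(t-1)v(1)$ and $w=v-\bar v$. On $[1,2]$, both $v$ and $\bar v$
are bounded in $L^1\cap L^q$. As in the proof of Proposition \ref{p:ex}, we
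have $f(\bar v)\in L^2(1,2;H^1)$. Hence \eqref{dual} gives
$$
\frac12\frac d{dt}\|w\|_\HH^2+(f(v)-f(\bar v),w)=\varepsilon(\Delta v,w).
$$
Since $w(1)=0$, estimate \eqref{N} yields
$\int_1^2\|w\|_q^q\,dt\le C\varepsilon^{1/2}$. By H\"older's inequality and
\eqref{hold},
$$
\|f(v)-f(\bar v)\|_1\le C\|w\|_p\le C\big(\|w\|_q^q\big)^{(p-1)/p^2}.
$$
Therefore $\int_1^2\|f(v)-f(\bar v)\|_1\,dt\le C\varepsilon^\omega$, where
$\omega=(p-1)/(2p^2)\in(0,1)$.

Convolving the identity
$$
w(t)=\int_1^t\big(\Delta(f(v)-f(\bar v))-\varepsilon\Delta^2v\big)\,ds
$$
with the mollifier $\eta_\ell$, we obtain
$\|\eta_\ell*w(t)\|_1\le C(\ell^{-2}\varepsilon^\omega+\ell^{-4}\varepsilon)$.
The remainder $w-\eta_\ell*w$ is controlled by \eqref{transl}, because
$\|\delta_y\bar v(t)\|_1\le\|\delta_yv(1)\|_1$. Altogether, for $1\le t\le2$,
$$
\|w(t)\|_1\le C\big(\ell^{-2}\varepsilon^\omega+\ell^{-4}\varepsilon
+\Lambda^n\ell^{1/q}+R^{n/2-k}+R^{n/2}e^{-\Lambda/4}\big).
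$$
Choose $\ell=\varepsilon^{\omega/4}$ and $\Lambda=\ell^{-1/(2nq)}$. By
\eqref{eps}, each term is at most a constant times a fixed negative power of
$R$, and hence of $T$. Returning to the original variables gives
\eqref{shadow}. \cbdu

\pf{Proof of Theorem \ref{t:pme}}
Since $S(t)$ does not increase the $L^1$-norm, \eqref{shadow} implies
$$
(1-CT^{-\kappa})\,m(2T)\le m(T).
$$
For large $j_0$, the product $\prod_{j\ge j_0}(1-C2^{-j\kappa})$ is positive.
Hence $m$ is bounded.

Now apply \eqref{shadow} on the intervals $[2^jT,2^{j+1}T]$ and add the errors,
using the contraction property of $S(t)$. We find
$$
\|u(t)-S(t-T)u(T)\|_1\le C\sum_{j\ge0}(2^jT)^{-\kappa}\le CT^{-\kappa}
\qquad\mbox{for all }t\ge T\ge1 .
$$
The mass of $u(T)$ is $M$, and $\|B_M(t-T)-B_M(t)\|_1\to0$ for fixed $T$. It
follows that
$$
\limsup_{t\to\infty}\|u(t)-B_M(t)\|_1\le CT^{-\kappa}.
$$
Letting $T\to\infty$ proves the theorem for $r=1$. As $m$ is bounded, the
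estimate $\|v(1)\|_q\le C$ from Step 2 means that
$\|u(T)\|_q\le CT^{-n\alpha(1-1/q)}$. Interpolation gives the result for
$1<r<q$. \cbdu

\section{Conclusions}

For the cubic equation, the asymptotic profile is now known for all integrable
data of finite energy. It is the nonlinear source solution $U_M$ on the line,
and it is $MK$ in every dimension $n\ge2$. For general powers, the three cases
are established completely in dimensions one and two, with the localization
assumption of Theorem \ref{t:pme} in Case III.

Two situations are not settled here. If $n=3$ and $p=5/3$, the bounds
\eqref{bd} hold for all data, but we identify the limit only when $|M|\le M_0$.
For a large mass, \eqref{Wsplit} gives only $W(t)\le Ct^{-1/4}$, and the
contraction in $\HH$ does not yield uniqueness of the source solution. If
$n\ge4$, we do not treat the exponents $p\ge1+2/n$ which violate \eqref{H}.
All of them are smaller than $\min\{8/5,\,1+4/(n+2)\}$, and we do not know
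whether \eqref{H} is necessary.

\end{document}
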